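\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,latexsym,amsthm}
\usepackage[english]{babel}

\newtheorem{thm}{Theorem}
\newtheorem{Lemma}[thm]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}

\begin{document}

\title{The orders of finite loops which are isomorphic \\ to all their loop isotopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a non-associative loop of order $n$ which is isomorphic to all its loop isotopes (a proper G-loop) exists if and only if $n \neq 4$ and $\gcd(n,\varphi(n))>1$. This decides the orders left open by Wilson, Goodaire, Robinson and Kunen. The main step is to show that a G-loop of squarefree order has a solvable autotopism group and a normal subloop of prime order. We also determine all G-loops whose order is a product of two distinct primes.
\end{abstract}

\bigskip
\centerline{\bf Introduction}

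\bigskip
\noindent
A loop $L$ is a G-loop if every loop isotopic to $L$ is isomorphic to $L$ (cf. \cite{bruck}). Equivalently, the autotopism group $Atp(L)$ acts transitively on the cells of the multiplication table, that is, on the points of the $3$-net of $L$ (cf. \cite{barlotti}). Every group has this property (cf. \cite{albert}). We call a loop proper if it is not a group. It is an old problem for which orders proper G-loops exist.

Wilson showed in \cite{wilson1} that there are none of prime order, and in \cite{wilson2} he constructed examples of every even order greater than $5$. Goodaire and Robinson obtained examples of odd orders from conjugacy closed loops (cf. \cite{goodaire}). No construction is known for the orders $n$ with $\gcd(n,\varphi(n))=1$, where $\varphi$ is Euler's function. Kunen studied the case $n=pq$ in \cite{kunen1}. He proved that there is no proper G-loop of order $3q$ if $q>3$ is a prime and $3 \nmid q-1$. To our knowledge the other composite orders with $\gcd(n,\varphi(n))=1$, the smallest of which is $35$, have remained open.

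We solve this problem by a finite version of the method with which Figula \cite{figula} treated the $2$-dimensional topological loops whose multiplication group $Mult(L)$ is a Lie group. She excludes the non-solvable groups by the classification of transitive actions, takes the orbit of an abelian normal subgroup as a $1$-dimensional normal subloop, and finds the multiplication from a functional equation. For us the number of prime factors of $n$ plays the role of the dimension and $Atp(L)$ that of $Mult(L)$. The classification of Lie and Mostow is replaced by the list of primitive groups of squarefree degree of Li and Seress \cite{liseress}, which depends on the classification of finite simple groups. A new difficulty is that the orbits of a normal subgroup of $Atp(L)$ need not be the cosets of a normal subloop. Our results are the following.

\begin{thm} \label{structure}
Let $L$ be a G-loop of squarefree order $n>1$ and let $r$ be the largest prime divisor of $n$. Then the groups $Atp(L)$ and $Mult(L)$ are solvable. The Sylow $r$-subgroup $V$ of $Atp(L)$ is normal and elementary abelian. The orbit $V(e)$ of the identity is a normal subloop isomorphic to $\Z_r$, and $L/V(e)$ is a G-loop.
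\end{thm}

\begin{thm} \label{orders}
There exists a proper G-loop of order $n$ if and only if $n \neq 4$ and $\gcd(n,\varphi(n))>1$. If $\gcd(n,\varphi(n))=1$, then the cyclic group is the only G-loop of order $n$.
\end{thm}

\begin{thm} \label{pq}
Let $p$ and $q$ be primes with $p \mid q-1$ and let $\omega \in \F_q^{\ast}$ have order $p$. Every proper G-loop of order $pq$ is isomorphic to precisely one of the following loops on $\F_q \times \Z_p$, all of which are proper G-loops:
\begin{equation} \label{first}
(a,x) \ast (b,y)=\big(a+\omega^{kx}b+(\omega^{ix}-\omega^{kx})(\omega^y-1),\ x+y\big),
\end{equation}
where $i,k \in \Z_p$, $i \neq 1$ and $k \neq i$;
\begin{equation} \label{second}
(a,x) \ast (b,y)=\big(\zeta^{2xy}a+\zeta^{x^2}b,\ x+y\big),
\end{equation}
where either $p=2$ and $\zeta \in \F_q^{\ast}$ has order $4$, or $p=3$ and $\zeta \in \F_q^{\ast}$ has order $3$.

Hence the number of proper G-loops of order $pq$ is $(p-1)^2+2$ if $p=3$, or if $p=2$ and $q \equiv 1 \pmod 4$. It is $(p-1)^2$ in the other cases.
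\end{thm}

The new part of Theorem \ref{orders} is the non-existence statement. The existence statement is essentially contained in \cite{wilson2} and \cite{goodaire}, and the conjugacy closed loops among our examples are known (see also \cite{kunen2}). We verify all examples directly. Those of orders $8$ and $p^2$ are finite counterparts of the loops in Theorem 3 of \cite{figula}.

\bigskip
\centerline{\bf Preliminaries}

\bigskip
\noindent
All loops and groups are finite. The multiplication group $Mult(L)$ is generated by the left and right translations of $L$. An isotopy between two quasigroups is a triple $(\pi_1,\pi_2,\pi_3)$ of bijections with $\pi_1(x)\pi_2(y)=\pi_3(xy)$. The isotopies of $L$ onto itself form the group $Atp(L)$. Through its three components it acts on three copies of $L$, whose elements we call rows, columns and symbols. It acts faithfully on the cells $(x,y,xy)$, and a cell is determined by any two of its entries. A loop is a G-loop precisely if it is isotopic to a quasigroup whose autotopism group is transitive on the cells. The group $Atp(\Z_d)$ consists of the mappings
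\[ (x,y,z) \mapsto (tx+u,\ ty+w,\ tz+u+w), \qquad t \in \Z_d^{\ast},\ u,w \in \Z_d. \]
Those with $t=1$ form the normal subgroup $\Z_d^2$ of shifts $(u,w)$.

Let $L$ be a G-loop of order $n$ with identity $e$, and let $\Gamma \le Atp(L)$ be transitive on the cells. We denote by $H_1,H_2,H_3$ the stabilizers in $\Gamma$ of the row $e$, the column $e$ and the symbol $e$, and by $A$ the stabilizer of the cell $(e,e,e)$. For $i \neq j$ we have
\[ |\Gamma:H_i|=n, \qquad H_i \cap H_j=A, \qquad \Gamma=H_iH_j. \]
The group $A$ contains no non-trivial normal subgroup of $\Gamma$. For a normal subgroup $N$ of $\Gamma$ we put $n_i=|N:N \cap H_i|$ and $m=|N:N \cap A|$. These are the lengths of the orbits of $N$ on the rows, columns, symbols and cells.

\begin{Lemma} \label{lengths} Let $N$ be a normal subgroup of $\Gamma$.

\noindent
(i) Each $n_i$ divides $n$ and $m$, and $m$ divides $n_in_j$ for $i \neq j$.

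\noindent
(ii) If $m=n_i=n_j$ for two different indices, then $|N|=m$. This happens in particular if one of $n_1,n_2,n_3$ equals $1$.

\noindent
(iii) If $n$ is squarefree and $N \neq 1$ is an $s$-group for a prime $s$, then $s \mid n$, and either $|N|=s$, or $n_1=n_2=n_3=s$ and $m=s^2$.
\end{Lemma}
\begin{proof}
The $n_1n_2$ cells whose row and column lie in two given $N$-orbits form a union of $N$-orbits. Hence $m \mid n_1n_2$. The other pairs are treated alike, and the rest of (i) is clear.

In (ii) the group $N \cap H_i=N \cap A=N \cap H_j$ is normalized by $H_iH_j=\Gamma$, so it is trivial. If $n_k=1$, then (i) gives $m=n_i=n_j$ for the two other indices.

In (iii) we have $n_i \in \{1,s\}$ and $m>1$. By (i) either $m=s^2$ and all $n_i$ equal $s$, or $m=s$ and at least two $n_i$ equal $s$. In the second case (ii) applies.
\end{proof}

As usual, $O_s(\Gamma)$ is the largest normal $s$-subgroup of $\Gamma$. The multiplication in the next lemma is an abelian extension in the sense of \cite{stanovsky}.

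\begin{Lemma} \label{fibres} Suppose that $n_1=n_2=n_3=s$ and $m=s^2$ hold for $V=O_s(\Gamma)$, where $s$ is a prime. We call the $V$-orbits on rows, columns and symbols fibres.

\noindent
(i) In all three actions the fibres are the cosets of a normal subloop $V(e) \cong \Z_s$. The group $\Gamma$ induces on $\bar L=L/V(e)$ a group of autotopisms which is transitive on the cells.

\noindent
(ii) The group $V$ is elementary abelian. In each of the three actions identify every fibre with $\F_s$ such that $V$ acts by translations. Then the multiplication of $L$ has the form
\begin{equation} \label{extension}
(a,x) \ast (b,y)=\big(\lambda(x,y)a+\mu(x,y)b+\theta(x,y),\ xy\big)
\end{equation}
with $x,y \in \bar L$ and nowhere vanishing functions $\lambda,\mu$. The elements of $V$ are triples $(f,g,h)$ of functions $\bar L \to \F_s$ with
\begin{equation} \label{relation}
h(xy)=\lambda(x,y)f(x)+\mu(x,y)g(y).
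\end{equation}

\noindent
(iii) The elements of $\Gamma$ map fibres to fibres by affine maps. An element of the kernel $K$ of the action on $\bar L$ has the same slope on all fibres. The group $K/V$ is central in $\Gamma/V$ and its order divides $s-1$.

\noindent
(iv) If $Mult(\bar L)$ is solvable, then $Mult(L)$ is solvable.
\end{Lemma}
\begin{proof}
The group $V$ induces on each fibre a cyclic group of order $s$, hence it is elementary abelian. Since $m=s^2$, the cells belonging to a row fibre and a column fibre form one $V$-orbit. So their symbols fill one fibre. Multiplying by $e$ we see that the three partitions of $L$ coincide. Hence this partition is a congruence. On three corresponding fibres $V$ induces a $2$-dimensional subspace of $\F_s^3$ which projects onto each pair of coordinates, and the cells form a coset of this subspace. This gives (\ref{extension}), (\ref{relation}), and $V(e) \cong \Z_s$.

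The elements of $\Gamma$ normalize $V$, so they are affine on the fibres. If an element of $K$ has the slopes $\alpha(x),\beta(y),\gamma(z)$, then (\ref{extension}) yields $\alpha(x)=\beta(y)=\gamma(xy)$ for all $x,y$. Thus the slope is a homomorphism $K \to \F_s^{\ast}$ which is invariant under conjugation by $\Gamma$. Its kernel is a normal $s$-subgroup of $\Gamma$ containing $V$, hence it is $V$.

By (\ref{extension}) the translations of $L$ are affine on the fibres. Applied to the translations by $e$, this shows that the three affine structures on a fibre agree. So the kernel of $Mult(L) \to Mult(\bar L)$ embeds in a direct power of the solvable group $AGL_1(s)$.
\end{proof}

From the classification in \cite{liseress} (Theorem 1 and its tables) we need only the following information.

\begin{Lemma} \label{liseress} Let an almost simple group with socle $S$ act primitively with squarefree degree $d$. Then one of the following holds.

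\noindent
(i) $S$ is an alternating group or a group $PSL_2(p^f)$.

\noindent
(ii) $S$ is of Lie type and the stabilizer of a point in $S$ is a parabolic subgroup.

\noindent
(iii) $S$ is one of $M_{11},M_{12},M_{22},M_{23},M_{24},J_1$, and $d$ is divisible by $11$, $11$, $11$, $23$, $23$, $19$, respectively.
\end{Lemma}

A component of a group is a subnormal quasisimple subgroup. In a group without components the Fitting subgroup contains its own centralizer (cf. \cite{aschbacher}, 31.13). We also use that groups of squarefree order are solvable.

\bigskip
\centerline{\bf Proofs}

\bigskip
\noindent
We keep the notation of the Preliminaries.

\begin{Lemma} \label{components} If $n$ is squarefree, then $\Gamma$ has no component.
\end{Lemma}
\begin{proof}
Let $T$ be a component and $S=T/Z(T)$. First we show that $T$ is normal. Let $E$ be the product of the conjugates of $T$. Then $E/Z(E)$ is a direct product of copies of $S$, which correspond to these conjugates. By Lemma \ref{lengths} (i) at least two of the subgroups $E \cap H_i$ are proper in $E$. Consider such an index $i$. As $E$ is perfect, the image of $E \cap H_i$ in $E/Z(E)$ is a proper subgroup, and its index is squarefree. If it projected onto every simple factor, then its index would be a power of $|S|$, which is not squarefree. So its projection to some factor has an index $d>1$. If $H_i$ moved this factor, then a second projection would have index $d$, and $d^2$ would divide $n$. Hence $H_i$ normalizes a conjugate of $T$.

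Thus there are $i \neq j$ such that $H_i$ normalizes a conjugate $T'$ and $H_j$ a conjugate $T''$ of $T$. Write $T''=T'^{\,h_ih_j}$ with $h_i \in H_i$, $h_j \in H_j$. We get $T'=T''$, and this group is normal in $H_iH_j=\Gamma$. So $T$ is normal.

From now on $n_1,n_2,n_3,m$ refer to $T$. Since $|T|$ is not squarefree, Lemma \ref{lengths} (ii) gives $n_i>1$ for all $i$. The group $X=\Gamma/C_{\Gamma}(T)$ is almost simple with socle $S$. Let $X_i$ and $M_i$ be the images of $H_i$ and $T \cap H_i$ in $X$, and put $Y_i=X_i \cap S$. The group $M_i$ is normal in $X_i$. It has squarefree index in $S$ and satisfies $1<M_i<S$. Therefore $X_i$ does not contain $S$, and $Y_i \ge M_i$ is a proper subgroup of squarefree index in $S$. We have $X=X_iX_j$ for $i \neq j$. This has two consequences.

\medskip
\noindent
(a) A prime $\ell$ which divides $|S|$ but not $|Out(S)|$ divides at least two of the orders $|Y_i|$. Indeed, $|X|$ divides $|X_i||X_j|$, and $|X_i:Y_i|$ divides $|Out(S)|$.

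\medskip
\noindent
(b) If $S$ is of Lie type in characteristic $p$, then at most one $X_i$ normalizes a proper parabolic subgroup of $S$. Indeed, let $X_i$ normalize $P_i$ and let $X_j$ normalize $P_j$. The group $U=O_p(P_i) \neq 1$ lies in a conjugate of $P_j$, since $P_j$ contains a Sylow $p$-subgroup of $S$. As $X=X_jX_i$, the group $X_i$ is transitive on the $X$-conjugates of $P_j$, and it normalizes $U$. So $U$ lies in all these conjugates, which contradicts the simplicity of $S$.

\medskip
Choose a maximal subgroup $W_i$ of $X_iS$ containing $X_i$. It does not contain $S$, so $X_iS$ acts faithfully and primitively on its cosets. The degree $|S:W_i \cap S|$ divides $|S:Y_i|$. Hence Lemma \ref{liseress} applies to each of the three actions.

If $S$ is sporadic, then the prime named in Lemma \ref{liseress} (iii) divides $|S|$ exactly once and does not divide $|Out(S)|$. It divides no $|Y_i|$, contrary to (a). If $S$ is of Lie type, but neither alternating nor a group $PSL_2(p^f)$, then all three groups $W_i \cap S$ are parabolic. As $S$ has at most two defining characteristics, this contradicts (b).

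Let $S=PSL_2(p^f)$ with $p^f \ge 5$ and $p^f \neq 9$; this includes $A_5=PSL_2(5)$. We use Dickson's list of subgroups (cf. \cite{huppert}, II.8.27). If $Y_i$ lies in a Borel subgroup and $p$ divides $|Y_i|$, then this Borel subgroup is unique, so it is normalized by $X_i$. For $f=1$ two of the orders $|Y_i|$ are divisible by $p$ according to (a). These two groups lie in Borel subgroups, contrary to (b). For $f \ge 2$ every $|Y_i|$ is divisible by $p^{f-1}$. If $f \ge 3$, this forces every $Y_i$ into a Borel subgroup, again contrary to (b). If $f=2$, then $p \ge 5$, and every $Y_i$ lies in a Borel subgroup or in a subgroup $PGL_2(p)$. An odd prime divisor of $p^2+1$ then divides neither $|Out(S)|=4$ nor any $|Y_i|$, contrary to (a).

Let $S=A_c$ with $c \ge 8$, so that $X \le S_c$. By Bertrand's postulate there is a prime $\ell$ with $c/2<\ell \le c-3$. By (a) we may assume that $X_1$ and $X_2$ contain $\ell$-cycles. A transitive group containing such a cycle is primitive, and by Jordan's theorem it contains $A_c$ (cf. \cite{wielandt}, Theorem 13.9). Hence $X_1$ and $X_2$ leave non-empty proper subsets $\Delta_1$ and $\Delta_2$ invariant. Since $X=X_2X_1$, the number $|\Delta_1 \cap \Delta_2^{\,g}|$ does not depend on $g \in A_c$. This is false.

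If $S=A_7$, then by (a) some $|Y_i|$ is divisible by $35$. But $A_7$ has no proper subgroup of such an order.

Finally let $S=A_6$. By (a) we may assume that $5$ divides $|Y_1|$ and $|Y_2|$. Their indices are squarefree, so $Y_1 \cong Y_2 \cong A_5$. Since $M_i \neq 1$ is normal in $Y_i$, we get $M_1=Y_1$ and $M_2=Y_2$. The order of $Z(T)$ divides $6$, hence $5 \nmid n_1n_2$. By Lemma \ref{lengths} (i) also $5 \nmid n_3$, so $Y_3 \cong A_5$. As $A_6$ has only two classes of subgroups $A_5$, two of our groups, say $Y_i$ and $Y_j$, are conjugate. From $X=X_iX_j$ it follows, as for $T'$ and $T''$ above, that $Y_i=Y_j$ is normal in $X$. This contradiction proves the Lemma.
\end{proof}

\begin{Lemma} \label{average} Let $V=O_s(\Gamma)$ be as in Lemma \ref{fibres}. Let $R$ be a subgroup of $\Gamma$ of order prime to $s(s-1)$ such that $VR$ is normal in $\Gamma$. Denote by $R_1,R_2,R_3$ the stabilizers in $R$ of the fibre $V(e)$ in the three actions. If $R=R_iR_j$ for all $i \neq j$, then $R$ centralizes $V$.
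\end{Lemma}
\begin{proof}
Let $l_1,l_2,l_3$ be the linear forms on $V$ which give the amounts of translation on these three fibres. By (\ref{relation}) each of them is a linear combination of the two others. The group $R$ acts on the dual space of $V$ by conjugation. An element of $R_i$ multiplies $l_i$ by a scalar. As $|R|$ is prime to $s-1$, this scalar is $1$.

Let $\varepsilon_i$ and $\varepsilon$ be the operators of averaging over $R_i$ and over $R$. They exist since $s \nmid |R|$. From $R=R_iR_j$ we get $\varepsilon_i\varepsilon_j=\varepsilon$, and hence $\varepsilon_il_j=\varepsilon l_j$ for $j \neq i$. Now apply $\varepsilon_i$ to the expression for $l_i$ in terms of the two other forms. We see that $l_i$ lies in the image of $\varepsilon$, so it is fixed by $R$. Therefore $[V,R] \le \ker l_1 \cap \ker l_2=V \cap A$. But $[V,R]=[V,VR]$ is normal in $\Gamma$, so it is trivial.
\end{proof}

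\noindent
{\bf Proof of Theorem 1}
\begin{proof}
We show by induction on $n$ that $Mult(L)$ is solvable, and that every group $\Gamma \le Atp(L)$ which is transitive on the cells is solvable, has a normal Sylow $r$-subgroup, and has no prime divisor greater than $r$. The orbits of a normal Sylow $r$-subgroup satisfy $n_1=n_2=n_3=r$ and $m=r^2$, so the other assertions then follow from Lemma \ref{fibres}.

By Lemma \ref{components} the Fitting subgroup $F$ of $\Gamma$ contains its centralizer. Suppose that $|O_s(\Gamma)| \le s$ for all primes $s$. Then $F$ is cyclic, and its order divides $n$ by Lemma \ref{lengths} (iii). Hence $|\Gamma:F|$ divides $\varphi(n)$, which is prime to $r$. This is impossible since $r^2$ divides $|\Gamma|$. So by Lemma \ref{lengths} (iii) there is a prime $s \mid n$ for which $V=O_s(\Gamma)$ satisfies the assumptions of Lemma \ref{fibres}.

The loop $\bar L$ is trivial, or the induction hypothesis applies to $\bar L$ and $\Gamma/K$. Therefore $\Gamma$ and $Mult(L)$ are solvable, and no prime greater than $r$ divides $|\Gamma|$. If $s=r$, then $r$ divides neither $|\Gamma:K|$ nor $|K:V|$, so $V$ is a Sylow $r$-subgroup.

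Let $s<r$ and let $R$ be a Sylow $r$-subgroup of $\Gamma$. Then $R \cap K=1$, and $RK/K$ is normal in $\Gamma/K$ by induction. Since $K/V$ is central in $\Gamma/V$, also $VR$ is normal in $\Gamma$. The orbits of $R$ on the rows, columns and symbols of $\bar L$ have length $r$, and those on its cells have length $r^2$. Hence $|R:R_i|=r$ and $|R:R_i \cap R_j|=r^2$, which gives $R=R_iR_j$. By Lemma \ref{average} we have $VR=V \times R$. Thus $R$ is normal in $\Gamma$.
\end{proof}

\begin{Lemma} \label{examples} The loops (\ref{first}) and (\ref{second}) are proper G-loops. Moreover, there are proper G-loops of order $8$ and of order $p^2$ for every odd prime $p$.
\end{Lemma}
\begin{proof}
In each case the multiplication has the form (\ref{extension}) over a cyclic group $\Z_d$. The autotopism group is transitive on the cells if two conditions hold: the shifts $(1,0)$ and $(0,1)$ lift to autotopisms, and the solutions of (\ref{relation}) take two linearly independent values $(f(0),g(0))$.

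Put $d=p$ for odd $p$ and $d=4$ for $p=2$. On $\F_p \times \Z_d$ we define
\[ (a,x) \ast (b,y)=(a+b+\theta(x,y),\ x+y), \qquad \theta(x,y)=\tbinom{x}{2}y. \]
The constant triples $(1,0,1)$ and $(0,1,1)$ solve (\ref{relation}). The differences
\[ \theta(x,y+1)-\theta(x,y)=\tbinom{x}{2}, \qquad \theta(x+1,y)-\theta(x,y)=\tbinom{x+y}{2}-\tbinom{x}{2}-\tbinom{y}{2} \]
are sums of functions of $x$, of $y$ and of $x+y$, so both shifts lift. The two products of $(0,x),(0,y),(0,z)$ differ by $xyz$ in the first coordinate. Hence the loop is proper.

Translating $a$ by a function of $x$ and $b$ by a function of $y$, we see that the loop (\ref{first}) is isotopic to the quasigroup
\begin{equation} \label{quasi}
(a,x) \circ (b,y)=\big(a+\omega^{kx}b+\omega^{ix+y},\ x+y\big).
\end{equation}
Here $(1,0,1)$ and $(\omega^{kx},-1,0)$ solve (\ref{relation}). The shift $(u,w)$ lifts to the autotopism with the slopes $\kappa$, $\kappa\omega^{-ku}$, $\kappa$, where $\kappa=\omega^{iu+w}$. In (\ref{first}) the two products of $(0,x),(0,y),(0,z)$ differ by $(\omega^{ix}-\omega^{kx})(\omega^{iy}-\omega^y)(\omega^z-1)$. This is not $0$ for $x=y=z=1$.

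For the loop (\ref{second}) the shift $(1,0)$ lifts with the slopes $\zeta^{2x},\zeta^{2y-1},\zeta^{2z}$, and $(0,1)$ lifts with the slopes $\zeta^{-2x},1,1$. Let $\delta_t$ be the characteristic function of $t \in \Z_p$. Since $\zeta^{x^2}=\zeta$ for all $x \neq 0$, the triple $\big(\delta_0,(\zeta-1)^{-1},\zeta(\zeta-1)^{-1}\big)$ solves (\ref{relation}). Its conjugate under the lift of $(1,0)$ has $f(0)=0$ and $g(0) \neq 0$. So (\ref{second}) is a G-loop. Moreover,
\begin{equation} \label{conjugation}
(a,x) \ast (b,0)=(\zeta^{x^2}b,0) \ast (a,x).
\end{equation}
In a group the multipliers occurring here would form a subgroup of $\F_q^{\ast}$. But they form the set $\{1,\zeta\}$.
\end{proof}

\noindent
{\bf Proof of Theorem 2}
\begin{proof}
Let $n \neq 4$ and $\gcd(n,\varphi(n))>1$. Then $n$ is divisible by $8$, by the square of an odd prime, or by a product $pq$ of primes with $p \mid q-1$. The direct product of a loop from Lemma \ref{examples} with a suitable cyclic group is a proper G-loop of order $n$. Every loop of order $4$ is a group.

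Now let $\gcd(n,\varphi(n))=1$, so that $n$ is squarefree, and let $L$ be a G-loop of order $n>1$. We use induction on $n$. Let $r$ and $V$ be as in Theorem \ref{structure}, put $d=n/r$, and let $K$ be the kernel of $Atp(L)$ on $\bar L=L/V(e)$. By induction $\bar L \cong \Z_d$. The order of $Atp(L)/K \le Atp(\Z_d)$ is divisible by $d^2$, and $d$ is prime to $\varphi(d)$. So this group contains all shifts. By Lemma \ref{fibres} (iii) the order of $K$ is prime to $d$. The Schur--Zassenhaus theorem gives a subgroup $R \cong \Z_d^2$ of $Atp(L)$ which maps isomorphically onto the group of shifts.

The group $\Gamma=VR$ is transitive on the cells of $L$. Since $d$ is prime to $r(r-1)$, Lemma \ref{average} shows that $\Gamma$ is abelian. Hence $A=1$ and $\Gamma=H_1 \times H_2=H_1 \times H_3=H_2 \times H_3$. Identify cells, rows, columns and symbols with the elements of $\Gamma$, $\Gamma/H_1$, $\Gamma/H_2$ and $\Gamma/H_3$. The cell $h_1h_2$ with $h_i \in H_i$ has the row $h_2H_1$, the column $h_1H_2$ and the symbol $h_1h_2H_3$. Both $H_1$ and $H_2$ map isomorphically onto $\Gamma/H_3$. Therefore $L$ is isotopic, and hence isomorphic, to the abelian group $\Gamma/H_3$. This group is cyclic since $n$ is squarefree.
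\end{proof}

\noindent
{\bf Proof of Theorem 3}
\begin{proof}
Let $L$ be a proper G-loop of order $pq$ and $\Gamma=Atp(L)$. By Theorems \ref{structure} and \ref{orders} the multiplication has the form (\ref{extension}) with $s=q$ and $\bar L=\Z_p$, and $V$ is the Sylow $q$-subgroup of $\Gamma$. Isotopic G-loops are isomorphic. So we may change the affine coordinate on each row, column and symbol fibre independently.

A Sylow $p$-subgroup $P$ of $\Gamma$ induces on $\Z_p$ the group of all shifts. By Lemma \ref{fibres} (iii) the kernel $Z=P \cap K$ is cyclic and central in $P$, and it is faithfully represented by its slopes. Let $P_1,P_2,P_3$ be the subgroups of $P$ fixing all row, column and symbol fibres, respectively. Then $P=P_iP_j$ for $i \neq j$. The group $P$ acts on $V$ by conjugation. An element with the shift $(u,w)$ and the slopes $\alpha(x)$ on the row fibres sends the component $f$ to the function $x+u \mapsto \alpha(x)f(x)$, and similarly for $g$ and $h$. By (\ref{relation}) a non-zero element of $V$ has at least two non-zero components. We distinguish two cases.

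\medskip
First let $P$ be abelian. Over the algebraic closure of $\F_q$ the space $V$ has a basis of common eigenvectors of $P$. A non-zero component of an eigenvector vanishes nowhere. If the $i$-th component is non-zero, then the eigenvalue of an element of $P_i$ is its slope on any fibre of the $i$-th kind. Since $P=P_iP_j$, all eigenvalues lie in $\F_q$, so such a basis exists in $V$ itself. It also follows that two eigenvectors belonging to different characters have at most one non-zero component in the same position.

Choose eigenvectors $v,v'$ with linearly independent values $(f(0),g(0))$. If they belong to the same character, we replace them by linear combinations with the values $(1,0)$ and $(0,1)$. In either case $v$ and $v'$ have exactly one zero component each, in different positions. The quotient of their two components in the remaining position is an eigenfunction of the shift by $1$. Thus it is a multiple of a character $t \mapsto \omega^{kt}$ of $\Z_p$. After rescaling the fibres and possibly interchanging $v$ and $v'$, equation (\ref{relation}) gives one of the following possibilities:
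\[ \begin{array}{llll}
v=(1,0,1), & v'=(\omega^{kx},-1,0), & \lambda=1, & \mu=\omega^{kx}; \\
v=(1,0,1), & v'=(0,1,\omega^{kz}), & \lambda=1, & \mu=\omega^{k(x+y)}; \\
v=(0,1,1), & v'=(-1,\omega^{ky},0), & \lambda=\omega^{ky}, & \mu=1.
\end{array} \]
A further rescaling brings the second and third lines to the form $\lambda=1$, $\mu=\omega^{\pm kx}$. So we may assume that $\lambda=1$ and $\mu=\omega^{kx}$ for some $k \in \Z_p$.

Let $B_k$ be the space of the functions $f(x)+\omega^{kx}g(y)-h(x+y)$. It is spanned by the characters $\omega^{ix+jy}$ with $j=0$ or $i=k$ or $i=j$. By translating the fibres we can add any element of $B_k$ to $\theta$. Hence we may assume that $\theta$ is a linear combination of the remaining characters. Consider an element of $P$ with the shift $(u,w)$. Comparing the coefficients of $a$ and $b$ in (\ref{extension}), we find that its slopes are constants $\kappa$, $\kappa\omega^{-ku}$, $\kappa$. The constant terms give
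\[ \theta(x+u,y+w)-\kappa\,\theta(x,y) \in B_k. \]
By the choice of $\theta$ this difference vanishes. So $\theta$ is a multiple of one character $\omega^{ix+jy}$ with $j \neq 0$, $i \neq k$, $i \neq j$. It is not zero, since otherwise $L$ would be isotopic to a group. Multiplying the coordinates in $\F_q$ and in $\Z_p$ by suitable constants, we reach (\ref{quasi}) with $i \neq 1$ and $k \neq i$. Thus $L$ is one of the loops (\ref{first}).

\medskip
Now let $P$ be non-abelian. Then $Z \neq 1$, and $Z$ fixes exactly one point of each fibre. Taking these points as origins we get $\theta=0$. Let $\sigma,\tau \in P$ have the shifts $(0,1)$ and $(1,0)$. Their commutator is an element of order $p$ in $Z$. Hence the slopes of $\sigma$ on the row fibres are $\alpha(x)=\alpha(0)\eta^{-x}$, where $\eta \in \F_q^{\ast}$ has order $p$.

The first components of the elements of $V$ form a non-zero $P$-invariant space of functions. On it $\sigma$ acts by multiplication with the $p$ different values $\alpha(x)$, and $\tau$ shifts the argument. So this space contains every $\delta_t$. As $\sigma$ acts semisimply on $V$, there are eigenvectors $(\delta_t,g_t,h_t) \in V$ of $\sigma$ with the eigenvalues $\alpha(t)$. If one of $g_t,h_t$ were zero, then (\ref{relation}) with $x \neq t$ would show that both are zero, which is impossible. Since $\sigma$ is transitive on the column fibres and on the symbol fibres, $g_t$ and $h_t$ vanish nowhere. Rescale such that $g_0=h_0=1$. Then the eigenvalue equations give $g_t(y)=b_t\eta^{ty}$ and $h_t(z)=c_t\eta^{tz}$ with non-zero constants $b_t,c_t$. From (\ref{relation}) we obtain
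\begin{equation} \label{mu}
\mu(x,y)=b_t^{-1}c_t\,\eta^{tx} \qquad \hbox{for all } x \neq t.
\end{equation}
In particular $\mu=\mu(x)$ does not depend on $y$. For $x=t$ equation (\ref{relation}) shows that $\lambda(t,y)$ is a constant multiple of $\eta^{ty}$. After rescaling we have $\lambda=\eta^{xy}$ and $\mu(0)=1$, and (\ref{mu}) still holds with other constants. Put $\zeta=\mu(1)$.

If $p \ge 5$, then (\ref{mu}) gives $\mu(3)=\mu(2)$ for $t=0$ and $\mu(3)=\eta\mu(2)$ for $t=1$, a contradiction. If $p=3$, then it gives $\zeta=\mu(2)=\eta^2$. Hence $\lambda=\zeta^{2xy}$ and $\mu=\zeta^{x^2}$. If $p=2$, let $\alpha',\beta',\gamma'$ be the slopes of $\tau$. Comparing coefficients in (\ref{extension}) we get
\[ \gamma'(x+y)=(-1)^y\alpha'(x), \qquad \gamma'(x+y)\mu(x)=\mu(x+1)\beta'(y). \]
The first equation gives $\gamma'(1)=-\gamma'(0)$. Then the second one with $y=0$ gives $\zeta=-\zeta^{-1}$. So for $p=2$ and for $p=3$ the loop $L$ is one of the loops (\ref{second}).

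\medskip
By Lemma \ref{examples} all listed loops are proper G-loops, and it remains to distinguish them. In each of them the sets $\F_q \times \{x\}$ are the fibres of the normal Sylow $q$-subgroup of the autotopism group. So every isotopy between two of them maps fibres to fibres by affine maps. In particular, an isomorphism preserves the subloop $\F_q \times \{0\}$ and the set of multipliers with which the loop acts on it as in (\ref{conjugation}). This set is $\{1,\zeta\}$ for (\ref{second}) and a subgroup of $\F_q^{\ast}$ for (\ref{first}). Hence a loop (\ref{second}) is isomorphic to no other loop of the list.

Finally, consider an isotopy between the quasigroups (\ref{quasi}) with the parameters $(i,k)$ and $(i',k')$. It induces maps $x \mapsto tx+u$ and $y \mapsto ty+w$ on $\Z_p$. The coefficients of $a$ and $b$ give $k=tk'$. The constant terms show that $\omega^{t(i'x+y)}$ is congruent modulo $B_k$ to a non-zero multiple of $\omega^{ix+y} \notin B_k$. Therefore $t=1$ and $(i,k)=(i',k')$. There are $(p-1)^2$ admissible pairs $(i,k)$, and the assertion on the number of loops follows.
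\end{proof}

\end{document}
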